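\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmax}{r_{\max}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Div}{div}

\title{On real determinantal surfaces of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each degree $n\ge4$, we determine how many real nodes a generic real
symmetric determinantal surface in $\PP^3$ with nonempty spectrahedral region
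can have on and off the boundary of this region.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The singular members of a generic three-dimensional linear system of quadrics
in $\PP^{n-1}$ form a surface of degree~$n$ with
\[
N_n:=\binom{n+1}3
\]
nodes, see~\cite{HT}. If the system is real and contains a definite form, the
surface bounds a convex body, a spectrahedron, and one may ask how the nodes
are placed with respect to this body.

For $n=4$, the answer was found by Degtyarev and Itenberg~\cite{DI} by means
of periods of $K3$-surfaces. Ottem, Ranestad, Sturmfels, and
Vinzant~\cite{ORSV} gave a second proof, with explicit matrices. Brysiewicz,
Kozhasov, and Kummer~\cite{BKK} established restrictions valid in all degrees
and showed, by a certified numerical search, that there are no others for
$n=5$. To our knowledge, the classification has not been obtained for any
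$n\ge6$. One difficulty is that there are about $n^3/6$ nodes and only
$O(n^2)$ parameters, so that the nodes cannot be moved independently.

Here we solve the problem in all degrees.

\subsection{Principal results}
A \emph{real determinantal surface} of degree~$n$ is a surface $X\subset\PP^3$
given by $\det\sum_{i=0}^3x_iA_i=0$, where the $A_i$ are real symmetric
$(n\times n)$-matrices. It is \emph{transversal} if the linear system spanned
by the $A_i$ is transversal to the stratification of the complex quadrics by
corank. Its \emph{spectrahedral region}~$R$ consists of the real points at
which the matrix is definite. The \emph{type} of~$X$ is the pair
$(\sigma,\tau)$, where $\sigma$ is the number of nodes in $\partial R$ and
$\tau$ is the number of the other real nodes.

\begin{theorem}\label{th.main}
Let $n\ge4$. A pair of integers $\sigma,\tau\ge0$ is the type of a transversal
real determinantal surface of degree~$n$ with nonempty spectrahedral region if
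and only if
\begin{enumerate}
\item $\sigma$ is even,
\item $\sigma+\tau\le N_n$ and $\sigma+\tau\equiv N_n\bmod2$, and
\item $\sigma+\tau>0$ unless $n\equiv0,\pm1\bmod8$.
\end{enumerate}
\end{theorem}

The proof is completed in Subsection~\ref{proof.main}. Pairs satisfying the
three conditions are called \emph{admissible}.

\begin{remark}
The necessity of the conditions is proved in \cite[Section~2]{BKK}; the last
one comes from the crossing rule of Friedland, Robbin, and
Sylvester~\cite{FRS}, which extends a theorem of Lax~\cite{Lax}. Our
contribution is the sufficiency. For $n=4$ the theorem is that of~\cite{DI},
which we quote. For $n=5$ we recover the $65$ types of~\cite{BKK} without a
computer. In the first new case, $n=6$, there are $171$ types.
\end{remark}

\subsection{Contents of the paper}
In Section~\ref{S.webs}, we explain how to find the real nodes of a surface
close to a double one, and construct surfaces with few real nodes. All other
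surfaces are obtained by doubling a Hankel matrix~$M$ of size
$d=\lceil n/2\rceil$. Most of their nodes appear in groups of four, near the
zeros of a section of a line bundle on a curve $D\subset\{\det M=0\}$. In
Section~\ref{S.Hankel}, we find~$M$ for which all these zeros can be put on
the boundary of the spectrahedral region. The doubling is carried out in
Section~\ref{S.double}.

\section{Perturbations of webs}\label{S.webs}

This section provides the basic perturbation tool, Lemma~\ref{lem.double},
and its first application, Proposition~\ref{prop.few}.

\subsection{Notation}
A \emph{web} of size~$n$ is a real quadratic form~$A$ in $n$ variables whose
coefficients are linear functions on~$\R^4$. We put
$X_A=\{\det A=0\}\subset\PP^3$ and call $A$ \emph{definite} if it is positive
definite at some point. Hermitian webs are defined similarly; a Hermitian web
on~$\C^k$ is also a web of size~$2k$. The auxiliary linear and quadratic
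\emph{forms} used below are also assumed to have coefficients linear
on~$\R^4$.

A \emph{node} of~$A$ is a point of corank~$2$ at which $A$ is transversal to
the corank~$2$ stratum. A real node is \emph{inner} if $A$ is semidefinite at
it, and \emph{outer} otherwise. A definite web is \emph{stable} if all its
real points of corank at least~$2$ are nodes. For $n\ge3$, the numbers
$(\sigma,\tau)$ of inner and outer nodes of a stable web are preserved by
small perturbations, and a generic web is transversal. Hence it suffices to
construct stable webs. We call the corresponding pairs \emph{realizable} in
degree~$n$.

Near a point where $A$ has kernel~$E$, any web close to~$A$ splits into a
nondegenerate form and a form on~$E$, the Schur complement. The latter is
called the \emph{reduction}. A zero of a complex function on a real surface is
\emph{nondegenerate} if the real Jacobian does not vanish at it.

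\subsection{Double sheets}
Let $H$ be a definite Hermitian web on~$\C^k$, $k\ge2$, of corank at most~$1$
at all real points. Then the real part~$Y$ of the surface $\det H=0$ is
nonsingular, as is seen by differentiating in a definite direction. Let $u$ be
a local generator of $\ker H$ along~$Y$. Fix a complex quadratic form~$F$, a
complex linear form~$g$, and a real linear function~$\ell$.

\begin{lemma}\label{lem.double}
Let $\theta>0$ be small.
\begin{enumerate}
\item If the zeros of $f=F(u)$ on~$Y$ are nondegenerate, then the web
$H+\theta\Re F$ of size~$2k$ is stable and its real nodes are in a bijection
with these zeros. Inner nodes correspond to the zeros at which $H$ is
semidefinite.
\item Assume that $\ell\oplus H$ is definite and that the zeros of
$f=g(u)^2+\ell F(u)$ on~$Y$ are nondegenerate and satisfy $\ell\ne0$. Then the
same holds for the web
\[
\ell u_0^2+2\theta u_0\Re g+H-\tfrac12\theta^2\Re F
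\]
on $\R\oplus\C^k$, with inner nodes corresponding to the zeros at which
$\ell\oplus H$ is semidefinite.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, the real points of corank at least~$2$ tend to~$Y$ as
$\theta\to0$. In case~(1), the reduction is the form
$s|w|^2+\theta\Re(fw^2)+O(\theta^2)$ in $w\in\C$, where $s$ is a local
equation of~$Y$. It vanishes when $s=O(\theta^2)$ and $f=O(\theta)$, with
smooth right hand sides, and the implicit function theorem applies.

In case~(2), the reduction is a form $au_0^2+2u_0b(w)+c(w)$ on $\R\oplus\C$,
with $a=\ell+O(\theta^2)$. If its rank is at most~$1$, then $b^2-ac=0$, and
the converse holds where $a\ne0$. The traceless part of $b^2-ac$ is
$\frac12\theta^2\Re(fw^2)+o(\theta^2)$, and we conclude as before.
\end{proof}

\subsection{Webs with few real nodes}
The quaternionic blocks below are in the spirit of~\cite{FRS}.

\begin{proposition}\label{prop.few}
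Assume that there is a stable web of size $k\ge0$ with $\rho$ real nodes, and
let $0\le j\le k+1$. Then $(2j,\rho)$ and $(2j,\rho+2)$ are realizable in
degree $k+8$, and $(2j+2,\rho)$ is realizable in degree $k+4$. Furthermore,
$(0,0)$, $(2,0)$, $(0,2)$ are realizable in degree~$7$, and $(0,1)$ is
realizable in degree~$6$.
\end{proposition}

\begin{proof}
Let $A$ be the given web. Choose affine coordinates so that $A>0$ on the
segment $I=[-1,1]$ of the $x$-axis and this axis meets~$X_A$ at $k$ distinct
finite points. Put $\varphi=a-b^TA^{-1}b$, where $b\in\C^k$ and $a$ is a
complex affine function. On the axis, $A$ can be diagonalized, and
\[
\varphi=a-\sum b_i^2/\ell_i=p(x)\Big/\prod\ell_i,
\]
where $p$ can be any polynomial of degree at most $k+1$. Take a real~$p$ of
degree~$j$ with $j$ simple nonzero roots inside~$I$. Adding to~$a$ a large
multiple of~$iy$, we get $\partial_y\Im\varphi>0$ on~$I$. Then $\varphi$ has
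exactly $2j$ zeros, all nondegenerate, on a sufficiently thin ellipsoid of
revolution with axis~$I$. Rescale $y$, $z$ to make this ellipsoid the unit
sphere $r=1$, where $r^2=x^2+y^2+z^2$.

Let $L_s$ consist of the first $s$ rows of the matrix of multiplication by the
imaginary quaternion $(x,y,z)$. For a symmetric $(s\times s)$-matrix~$S$ of
affine functions, put
\[
G=\begin{pmatrix}S&L_s\\L_s^T&I_4\end{pmatrix}.
\]
This web is congruent to $(S-r^2I_s)\oplus I_4$ in the affine chart, and it
has corank $4-s$ at infinity. For a small $\alpha>0$, consider the blocks
\[
S_0=\begin{pmatrix}1+3\alpha&0\\0&1+\alpha\end{pmatrix},\qquad
S_2=(1+2\alpha)I_2+\alpha\begin{pmatrix}x&y\\y&-x\end{pmatrix}.
\]
The matrix $S_\nu-r^2I_2$ degenerates only slightly outside the unit sphere,
and it has $\nu$ real nodes.

Take $S=I_2\oplus S_\nu$, combine the first two variables of~$G$ into
$w\in\C$, and consider the web of size $k+8$
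\[
A(u)+2\theta\Re(w\,b^Tu)+G+\tfrac12\theta^2\Re(aw^2).
\]
The real parts of $X_A$ and~$X_G$ are disjoint, so the $\rho+\nu$ old nodes
survive as outer ones. Along the unit sphere, the traceless part of the
reduction is $\frac12\theta^2\Re(\varphi w^2)$. As in Lemma~\ref{lem.double},
this gives $2j$ inner nodes.

For degree $k+4$, replace~$G$ with the Hermitian web
$\left(\begin{smallmatrix}1+z&x+iy\\x-iy&1-z\end{smallmatrix}\right)$ in the
variables $(w,w')$ and add the term $\frac12\theta^2\kappa\Re w'^2$, with
$\kappa\ne0$ small. The inner nodes are now the zeros of
$\varphi w^2+\kappa w'^2$ on the sphere. There are $2j$ of them near the zeros
of~$\varphi$ and two near the only zero $(0,0,1)$ of~$w$.

For degree~$7$, use~$G$ with $S=S_\nu\oplus(2)$ or $S=S_\nu\oplus(1)$. For
degree~$6$, put $\zeta=x+iy$ and consider the web
\[
t\,q(u_0)+2\Re\bigl(\bar u_0(\zeta u_1+zu_2)\bigr)+t(|u_1|^2+|u_2|^2)
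\]
on~$\C^3$, where $t$ is the fourth homogeneous coordinate and $q$ is a
positive real quadratic form with two distinct eigenvalues. Its real points of
corank~$2$ form the plane $t=0$, with kernel $\C(0,z,-\zeta)$. The
perturbation $\theta\Re(\zeta u_1^2+\bar\zeta u_2^2)$ gives
$f=\zeta(z^2+|\zeta|^2)$, hence a single real node, which is outer.
\end{proof}

\section{Hankel webs}\label{S.Hankel}

The whole section is devoted to Theorem~\ref{th.Hankel}, which supplies the
webs to be doubled.

\subsection{The curve $D$}\label{s.D}
Fix $d\ge3$ and write $d=2m+\bar d$, where $\bar d\in\{0,1\}$. A \emph{Hankel
web} is a matrix $M=(c_{a+b})_{0\le a,b<d}$ of real linear functions. Let $M'$
be obtained from~$M$ by deleting the row and column number~$0$. Denote by
$D\subset\PP^3$ the set of points where the system
\[
Mv=0,\qquad v_0=0
\]
has a nonzero solution. This set does not depend on~$c_0$, and it contains all
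points where $M$ or~$M'$ has corank at least~$2$.

Among the Hankel matrices of size $d\times(d-1)$, those of rank at most $d-2$
and at most $d-3$ have codimension $2$ and~$4$, respectively, see
\cite{Eisenbud,CMSV}. For a fixed $v\ne0$, the $d$ equations $Mv=0$ are
linearly independent. Hence, for a generic~$M$, the solution~$v$ is unique up
to a factor and $D$ is a nonsingular curve, cut out transversally in
$\PP^3\times\PP^{d-2}$ by $d$ equations of bidegree $(1,1)$. It follows that
$\deg D=\binom d2$ and that a quadratic form $Q(v)$ has
\[
\rmax:=\binom d2+2\binom d3=1^2+2^2+\dots+(d-1)^2
\]
zeros on~$D$. Note that $\rmax\equiv m\bmod2$. Similarly, if $M$ has corank at
most~$1$ on a plane~$\Lambda$, then a linear form $b(v)$, $v\in\ker M$, has
$\binom{d+1}2$ zeros on the curve $C=X_M\cap\Lambda$.

A real point of~$X_M$ is called \emph{inner} if $M$ is semidefinite of
corank~$1$ at it, and \emph{outer} if $M$ is indefinite. Given a linear
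function~$\lambda$, an inner point is called \emph{good} if $\lambda>0$ at its
representative with $M\ge0$.

\begin{theorem}\label{th.Hankel}
There are a Hankel web~$M$, generic in the above sense, and a real plane
$\Lambda=\{\lambda=0\}$ with the following properties.
\begin{enumerate}
\item For each $r\equiv m\bmod2$, $m\le r\le\rmax$, some real quadratic
form~$Q$ has exactly $r$ real zeros on~$D$, all simple and good.
\item The web $M$ is definite at some point of~$\Lambda$, and $D\cap\Lambda$
consists of $\binom d2$ inner points.
\item Some real line in~$\Lambda$ meets~$C$ at exactly $\bar d$ real points,
which are simple and outer.
\item For $i=0$ and for $i=2$, there is a real linear form~$b$ whose
$\binom{d+1}2$ zeros on~$C$ are real, simple, and not in~$D$, exactly
$\bar d+i$ of them being outer.
\end{enumerate}
\end{theorem}

We let $X_M$ degenerate to a union of quadric cones~$K_j$ (and a plane, if $d$
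is odd). The limit of~$D$ is then described by a second family of cones~$W_k$.

\subsection{A pair of cones}\label{s.pair}
We use affine coordinates $(x,y,z)$ and put $\lambda=1-y$. A surface and its
equation are denoted by the same letter. Fix a small $\alpha>0$ and, for a
parameter $s\ge0$, let
\begin{gather*}
W=y^2-(1-\tfrac12z)^2-(x-\tfrac12z)^2=y^2-1+z-x^2+xz-\tfrac12z^2,\\
K=\ell\nu-\alpha w^2,\qquad\ell=z-8x+6,\qquad w=z-3x-y+1,\\
\nu=z+\alpha'(1-y)-8sx+6s^2,\qquad\alpha'=\tfrac13\alpha+\tfrac1{18}\alpha^2.
\end{gather*}
The cone~$K$ bounds the convex set $\CK=\{\ell,\nu,K\ge0\}$. The two cones
share the generatrix
\[
L=\{\ell=w=0\}=\{(1+\tfrac15y,\;y,\;2+\tfrac85y)\}
\]
and have distinct tangent planes along it. The vertex of~$W$ is the point
$y=0$ of~$L$; it is the only real point of~$W$ in the plane $y=0$.

For $s=0$, direct substitution gives the following facts.
\begin{enumerate}
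\item[(K1)] The points $(0,y,0)$, $-1\le y<1$, and the infinite point of the
$z$-axis are interior to (the projective closure of)~$\CK$.
\item[(K2)] On the parabola $y=1$, $z=ax^2$, where $\frac32\alpha<a\le2$, the
polynomial $K/x^2=a(ax^2-8x+6)-\alpha(ax-3)^2$ has two simple positive roots.
\item[(K3)] On the parabola $y=-1$, $z=x^2$, the polynomial~$K$ has four
simple nonzero real roots. Two are close to $4\pm\sqrt{10}$, and the other two
are found from $K=6(x+\alpha)(x+\frac19\alpha)+O(\alpha^3)$ for $x=O(\alpha)$.
\end{enumerate}
The points in (K2) and (K3) lie in $\partial\CK$, since $\nu>0$ there. On the
parabolas $y=\pm1$, $z=x^2$ one has $W=x^3(1-\frac12x)$, so $W\ne0$ at the six
points obtained for $a=1$. Finally, as $(x,y,z)\to(0,1,0)$ and $s\to0$,
\begin{equation}\label{eq.K}
\tfrac16K=\alpha'(1-y)+z-\tfrac32\alpha x^2-8sx+6s^2
 +o\bigl(|1-y|+|z|+x^2+s^2\bigr).
\end{equation}

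Given $a_*>1$, choose $\beta$, $\beta'$ so that the quadric
\[
U=a_*x^2-z+z(\beta x+\beta'z)
\]
passes through the points $y=0$ and $y=\frac12$ of~$L$. Since $U>0$ at the
point $z=0$ of~$L$, the restriction $U|_L$ is a positive multiple of
$y(y-\frac12)$.

\subsection{A chain of cones}
Fix $1<a_1<\dots<a_m<a_*$, with $a_*$ sufficiently close to~$1$ (depending on
$\alpha$ and~$d$), and then a small $\eps>0$. We refer to the coordinates
$(x/\eps^i,y,z/\eps^{2i})$ as \emph{scale~$i$}, and put $k^*=2m+2-k$. For
$1\le k\le m$, define $K_k$, $\CK_k$, $W_k$, $U_k$, $L_k$ by the substitution
\[
(x,y,z)\mapsto(\sqrt{a_k}\,x/\eps^k,\;y,\;z/\eps^{2k}),\qquad s=\eps^{k^*-k}
\]
in the formulas above. If $d$ is odd, let also $K_{m+1}$ be the
function~$\ell$ written in scale $m+1$, and $\CK_{m+1}=\{K_{m+1}\ge0\}$. Put
\[
\Gamma_{kj}=W_k\cap K_j\quad(k<j),\qquad
D_0=\bigcup_{k<j}\Gamma_{kj}\cup\bigcup_{j\le m}L_j.
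\]
A real point is \emph{exposed} if it is a nonsingular point of one of the
boundaries $\partial\CK_j$ and is interior to all other sets~$\CK_i$.

\begin{lemma}\label{lem.exposed}
Let $p_\eps\in\partial\CK_j$ be points with $y\le1$ that converge in scale $j$
or~$j^*$ to a point with $z>0$ and $y\ge-1$. If $y=1$ at the limit, assume
also that $z>\frac32\alpha a_*x^2$ there. Then $p_\eps$ is exposed for
small~$\eps$.
\end{lemma}

\begin{proof}
The point is not the vertex of~$K_j$, as $\nu>0$ or $\ell>0$ at it. Let
$i\ne j$. In the coordinates defining~$K_i$, the points~$p_\eps$ tend either
to the infinite point of the $z$-axis or to $(0,y,0)$. If $K_i$ is a plane, it
is positive in both cases. Otherwise, (K1) applies unless the limit is
$(0,1,0)$. In that case $z/s^2$ tends to $0$ or~$\infty$, and $K_i>0$
by~\eqref{eq.K}.
\end{proof}

\begin{lemma}\label{lem.points}
For small~$\eps$, the following intersections are transversal and consist of
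real exposed points:
\begin{enumerate}
\item[(i)] $\Gamma_{kj}\cap W_l$ for $k<l<j$, and $L_j\cap W_k$ for $k<j$;
\item[(ii)] $\Gamma_{kj}\cap U_k$, and $L_j\cap\{y=\frac12\}$;
\item[(iii)] $\Gamma_{kj}\cap\Lambda$ and $L_j\cap\Lambda$.
\end{enumerate}
Exactly two cones~$W_i$ pass through each point~\textup{(i)}, and exactly one
through each point \textup{(ii)} or~\textup{(iii)}. One has $y<1$ at the
points~\textup{(i)}. Moreover, all real points of $\Gamma_{kj}$ or~$L_k$ at
which $U_k\le0$ are exposed and satisfy $y<1$.
\end{lemma}

\begin{proof}
In any scale $i>k$, one has
\begin{equation}\label{eq.W}
\begin{aligned}
W_k&=y^2-1+\eta_k\bigl(z-a_kx^2+o(z)\bigr),\\
U_k&=\eta_k\bigl(a_*a_kx^2-z+o(z)\bigr),
\end{aligned}
\end{equation}
where $\eta_k=\eps^{2(i-k)}$, so that $\eta_1\ll\eta_2\ll\dots\ll1$. Thus, in
the scales $j$ and~$j^*$, the curves $W_k\cap W_l$ and $W_k\cap U_k$ tend to
the pair of parabolas $y=\pm1$, $z=ax^2$, with $a=a_l$ and $a=a_*a_k$,
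respectively.

If $K_j$ is a plane, it meets these parabolas at four real points. If $K_j$ is
a cone, (K2) and (K3) give six simple intersection points in scale~$j$. In
scale~$j^*$, one has $1-y=o(s^2)$ on the upper sheet of~$W_k$, where $s$ is
the parameter of~$K_j$. By~\eqref{eq.K}, the equation of~$K_j$ on this sheet
tends to
\begin{equation}\label{eq.small}
z-\tfrac32\alpha a_jx^2-8\sqrt{a_j}\,x+6=0,
\end{equation}
which gives two more points. By B\'ezout's theorem, there are no others. The
curve $W_k\cap\Lambda$ tends to the parabola $y=1$, $z=a_kx^2$ and is treated
in the same way. The two points of $L_j\cap W_k$ tend to
$(\frac65,1,\frac{18}5)$ and $(\frac45,-1,\frac25)$ in the coordinates
defining~$K_j$.

By~\eqref{eq.W}, a point of~$W_k$ whose limit satisfies $z>a_kx^2$ has $y<1$.
Hence Lemma~\ref{lem.exposed} applies to all points listed. Consider one of
them and a cone~$W_i$ not involved in its definition. If $i<j$ or the point is
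found in scale~$j^*$, then $W_i\ne0$ by~\eqref{eq.W}, because the limit
parabolas are distinct and miss the limit points on~$L_j$. In scale~$j$, the
case $i=j$ is covered by the observation after~(K3), and for $i>j$ the
term~$z^2$ dominates in~$W_i$.

The last statement is clear for~$L_k$, where $U_k\le0$ means
$0\le y\le\frac12$. Consider real points of $\Gamma_{kj}$ with $U_k\le0$ that
converge in the projective closure of scale~$j$. By~\eqref{eq.W}, the only
possible limit at infinity is the point of the $z$-axis, which is not
in~$K_j$. Hence the limit satisfies $y=\pm1$ and $z\ge a_*a_kx^2$. By~(K1), it
has $z>0$ unless it is $(0,1,0)$. In the latter case, $x^2\le z$ and
$1-y=o(z)$ along the sequence, so \eqref{eq.K} shows that $z/s^2$ is bounded
away from $0$ and~$\infty$. Then a subsequence converges in scale~$j^*$, again
to a point with $z>0$ and $z\ge a_*a_kx^2$. In both cases $y<1$ along the
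sequence, and Lemma~\ref{lem.exposed} applies.
\end{proof}

\subsection{The degeneration}
Let $c_2=\ell$, and let $c_1$ be the equation of the tangent plane to~$W$
along~$L$, normalized so that $c_1^2\equiv\alpha w^2\bmod\ell$. Then there are
linear functions $c_0$, $c_3$ such that
\[
K=c_0c_2-c_1^2,\qquad\tilde W=c_1c_3-c_2^2,
\]
where $\tilde W$ is a fixed nonzero multiple of~$W$. The set~$\CK$ is where
$\left(\begin{smallmatrix}c_0&c_1\\c_1&c_2\end{smallmatrix}\right)\ge0$.
Denote the four functions corresponding to the $k$-th pair of cones by
$c_{4k-4},\dots,c_{4k-1}$. If $d$ is odd, put $c_{4m}=K_{m+1}$.

Let $\phi\colon\mathbb Z\to\R$ be a convex function whose second difference
$\phi(i-1)-2\phi(i)+\phi(i+1)$ vanishes exactly for $i\equiv1,2\bmod4$. For a
large~$\Theta$, we take
\[
M=\bigl(\Theta^{\phi(a+b)}c_{a+b}\bigr),
\]
made generic by a Hankel perturbation too small to affect the two limits
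below.

First, divide the entry $(a,b)$ by $\Theta^{(\phi(2a)+\phi(2b))/2}$. This is a
congruence, and the result tends to the direct sum of the blocks defining the
sets~$\CK_j$. Hence \emph{the real points of~$X_M$ close to an exposed point
are inner}, and those close to a point where some cone~$K_i$ is negative are
outer.

Second, define $p_a$, $q_b$ by $p_a+q_a=\phi(2a)$ and
$p_a+q_{a+1}=\phi(2a+1)$, and divide the entry $(a,b)$ by $\Theta^{p_a+q_b}$.
With $\Delta_i=\phi(i+1)-\phi(i)$, the exponent $p_a+q_b-\phi(a+b)$ changes by
$\Delta_{2b}-\Delta_{a+b}$ when $b$ increases by~$1$. It follows that the
result tends to a staircase matrix~$M_0$. Its rows $2k-2$, $2k-1$ contain the
block
\[
\begin{pmatrix}c_{4k-4}&c_{4k-3}&c_{4k-2}\\c_{4k-3}&c_{4k-2}&c_{4k-1}\end{pmatrix}
\]
in the columns $2k-2$, $2k-1$, $2k$, and zeros elsewhere. If $d$ is even, the
column number~$d$ is omitted, and we put $v_d=0$. If $d$ is odd, the last row
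is $(0,\dots,0,K_{m+1})$. A vector annihilated by the $k$-th block satisfies
\begin{equation}\label{eq.transfer}
K_kv_{2k-2}=\tilde W_kv_{2k}.
\end{equation}

\begin{lemma}\label{lem.limit}
As $\Theta\to\infty$, the curve~$D$ tends, as a cycle, to the reduced
curve~$D_0$.
\end{lemma}

\begin{proof}
Let $M_0v=0$, $v_0=0$, $v\ne0$. If the first nonzero coordinate of~$v$ has
index $2k-1$ or~$2k$, then $W_k=0$. If the last one has index $2j-2$ or
$2j-1$, then $K_j=0$. Either $k<j$, or the only nonzero coordinate is
$v_{2j-1}$ and the point is in~$L_j$.

Conversely, such a vector clearly exists on~$L_j$. At a point of $\Gamma_{kj}$
off the other surfaces~$K_i$, the block triangular matrix~$M_0$ is singular,
and its kernel has $v_0=0$ by~\eqref{eq.transfer}. These points are dense
in~$\Gamma_{kj}$ by Lemma~\ref{lem.points}(iii). The same lemma shows that
$D_0$ is reduced of degree $\sum_{j\le m}(4j-3)+2m\bar d=\binom d2$, so that
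all multiplicities are~$1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.Hankel}(1)}
Let $T$ be the symmetric matrix formed by the rows $0,\dots,2m-1$ and columns
$1,\dots,2m$ of~$M$ (for $d$ even, we restore the column number~$d$). On~$D$
it annihilates $v=(v_1,\dots,v_{2m})$; hence $\adj T=\chi\,vv^T$ for a
section~$\chi$ of a line bundle on~$D$. Write $T=E_1T'E_2$, where $E_1$ and
$E_2$ are diagonal, with entries $\Theta^{p_a}$ and $\Theta^{q_b}$. Then $T'$
tends to a block triangular matrix~$T_0$ whose diagonal blocks~$T_k$ have
determinants~$\tilde W_k$.

For a real matrix~$B$ of linear functions, put
\[
Q_B(v)=v^TE_1BE_2v,\qquad P_B=\tr(B\adj T_0).
\]
On~$D$, the polynomial $\tr(B\adj T')$ is a constant multiple of $\chi Q_B$.
Therefore,
\begin{equation}\label{eq.div}
\Div\chi+\Div Q_B\longrightarrow D_0\cdot P_B
\end{equation}
whenever the intersection on the right is finite.

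Since $U_k$ vanishes at the vertex of~$W_k$, it has the form
$\tr(B_{k,0}\adj T_k)$. Since the plane $y=0$ meets the real cone~$W_k$ at the
vertex only, $y^2=\tr(B_{k,1}\adj T_k)$, where $B_{k,1}$ is $y$ times a
constant definite matrix independent of~$k$. For $0\le t\le1$, let $B_t$ be
the direct sum of the blocks $(1-t)B_{k,0}+tB_{k,1}$. Then
\[
P_{B_t}=\sum_k\bigl((1-t)U_k+ty^2\bigr)\prod_{l\ne k}\tilde W_l.
\]
By Lemma~\ref{lem.points}, this polynomial has no zeros in $D_0\cap\Lambda$,
so that \eqref{eq.div} applies.

Each point~(i) of Lemma~\ref{lem.points} lies on two real branches of~$D_0$,
and $P_{B_0}$ has a simple zero on each branch. It also has simple zeros at
the points~(ii). Let $Z$ be this part of the cycle $D_0\cdot P_{B_0}$. The
degree of the part of~$Z$ lying on a cone~$K_j$ is
\[
16\binom{j-1}2+4(j-1)+8(j-1)+1=(2j-2)^2+(2j-1)^2,
\]
and on the plane $K_{m+1}$ it is $8\binom m2+4m=(2m)^2$. Thus $\deg Z=\rmax$.

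We claim that $T_0$ has corank~$1$ at all points of~$Z$. None of them is the
vertex of a cone~$W_k$, so this is clear for the points~(ii). Let
$W_k=W_l=0$, $k<l$, at a point~(i). A kernel vector of~$T_0$ starts in block
$k$ or~$l$, and it suffices to rule out the former. In that case $v_{2k}\ne0$,
as the point is not in~$L_k$. Then \eqref{eq.transfer} gives $v_{2l-2}\ne0$.
If $K_l\ne0$, this contradicts~\eqref{eq.transfer} for block~$l$. Otherwise,
the point is in~$L_l$, and the first row of block~$l$ reads
$c_{4l-4}v_{2l-2}=0$. This is impossible, since the point is not the vertex
of~$K_l$.

It follows that the zeros of~$\chi$ stay away from~$Z$. Comparing the degrees
in~\eqref{eq.div}, we get $\Div Q_{B_0}\to Z$, and hence
\[
\Div Q_B\longrightarrow Z+D_0\cdot P_B-D_0\cdot P_{B_0}.
\]
For $B=B_t$, the real points of this cycle are the points~(i) and certain
points of $\Gamma_{kj}$ or~$L_k$ at which $U_k\le0$. All of them are exposed
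and satisfy $y<1$. For $B$ close to~$B_0$, the limit is the part of
$D_0\cdot P_B$ close to~$Z$. Since $\adj T_0\ne0$ on~$Z$, we can choose $B'$
close to~$B_0$ so that $P_{B'}\ne0$ at the points~(i). For $B=B'$, the limit
consists of $\rmax$ distinct real points.

Thus, for large~$\Theta$, all real zeros of~$Q_B$ are good along the whole
broken line $B'B_0B_1$. At one end, $Q_{B'}$ has $\rmax$ simple real zeros. At
the other end, $Q_{B_1}$ is $y$ times a definite form, because $E_1$ and~$E_2$
are proportional on each block. The real points of $D_0\cap\{y=0\}$ are the
vertices of the cones~$W_k$, which are simple intersections with the
lines~$L_k$. Hence $Q_{B_1}$ has exactly $m$ real zeros, all simple.

Finally, the forms~$Q$ constitute a very ample linear system on~$D$, in which
the divisors with a triple point or two multiple points have codimension~$2$.
Along a small generic perturbation of our path, the real zeros remain good and
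their number changes in steps of~$2$. Hence it takes all required values.
\qed

\subsection{Proof of Theorem~\ref{th.Hankel}(2)--(4)}
In scale $m+1$, the equations of the conics $K_k\cap\Lambda$ tend, up to
positive factors, to $z-\frac32\alpha a_kx^2$. Hence the point $(0,1,1)$ of
this scale is interior to all~$\CK_j$, and all cones are negative on the
projective line $y=1$, $z=-1$. Together with Lemmas \ref{lem.points}
and~\ref{lem.limit}, this proves (2) and~(3).

For~(4), we take $b=\sum_kb_kv_{2k-2}$ in the coordinates of the staircase
limit. By~\eqref{eq.transfer}, on $K_j\cap\Lambda$ one has
\[
\frac{b(v)}{v_0}=\sum_{k\le j}b_k\prod_{i<k}\frac{K_i}{\tilde W_i}.
\]
We count sign changes as if all~$a_k$ were equal to~$1$. This involves only
strict inequalities on compact arcs, which persist for $a_*$ close to~$1$. In
the scales $j$ and~$j^*$, all ratios $K_i/\tilde W_i$, $i<j$, then tend to the
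same function
\[
u=\mathrm{const}\cdot\frac{z-\frac32\alpha x^2}{z-x^2}.
\]
Let $\varsigma$ be its sign in the region
$\mathcal R=\{\frac32\alpha x^2<z<x^2\}$. By (K2) and~\eqref{eq.small}, the
part of $K_j\cap\Lambda$ in~$\mathcal R$ contains two arcs in each of the
scales $j$, $j^*$. This gives four arcs for a cone and two for the plane. On
each arc, $u$ takes all values of sign~$\varsigma$, and any compact subarc
consists of exposed points for small~$\eps$.

On the conic $K\cap\Lambda$ of Subsection~\ref{s.pair}, choose a short arc,
the \emph{cap}, either in the region $z>2x^2$ away from~$L$, or in the region
$z<0$. Let $\mu$ be the equation of its chord, normalized by $\mu(0,1,0)=1$.
It is positive on the closure of the arcs in~$\mathcal R$. Let $\mu_k$ be such
a function transferred to the $k$-th cone, and let $\mu_{m+1}=1$. Then
$\mu_k\to1$ in each scale $i>k$. For a large~$\Omega$, chosen before~$a_*$,
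put
\[
b_k=(-\varsigma)^k\,\Omega^{2k(m+2)-k^2}\mu_k,\qquad
u_l=\varsigma\,\Omega^{2(l-m-2)}.
\]
In the sum $\sum_{k\le j}b_ku^{k-1}$, the $l$-th term dominates at $u=u_l$,
and the signs of these values alternate for $l=1,\dots,j$. This gives $j-1$
zeros on each arc. If $K_j$ is a cone, the last term dominates near the cap
and near $L_j\cap\Lambda$. Hence $b(v)$ also changes sign near both ends of
the cap and at $L_j\cap\Lambda$, where $v_0$ has a simple zero.

All these sign changes occur at nonsingular points of the limit of~$C$, so
they persist for large~$\Theta$. Their number is
\[
\sum_{j\le m}(4j-1)+2m\bar d=\binom{d+1}2-\bar d.
\]
Therefore all zeros of~$b$ are real and simple.

If all caps are in the region $z>2x^2$, the zeros found are inner. If $d\ge4$,
moving the cap of~$K_2$ to the region $z<0$, where $K_1<0$, makes exactly two
of them outer. If $d=3$, the same effect is achieved by changing the sign
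of~$b_2$: the two zeros on the line $K_2\cap\Lambda$ move to the region where
$u$ is between $-u_1$ and~$-u_2$, so that $K_1<0$.

If $d$ is odd, the one remaining zero is outer. Indeed, the outer points form
a union of components of~$C(\R)$ homologous to a line, and on this union
$b(v)/v_0$ is a section of $\mathcal O(1)$ without poles. Hence the number of
outer zeros is odd. It remains to perturb~$b$ to move its zeros off~$D$.
\qed

\section{Doubling}\label{S.double}

We now turn the web of Theorem~\ref{th.Hankel} into webs of sizes $2d-1$
and~$2d$, see Propositions \ref{prop.odd} and~\ref{prop.even}, and deduce
Theorem~\ref{th.main}.

\subsection{The Hermitian deformation}
Fix $M$, $\lambda$, and a form~$Q$ with $r$ real zeros $p_1,\dots,p_r$, as in
Theorem~\ref{th.Hankel}. We are still free to change the entry~$c_0$. For
$u\in\C^d$, put $u^+=(u_1,\dots,u_{d-1},0)$. The Hankel property is used
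through two identities:
\begin{gather}
Mv^+=(k,0,\dots,0)^T\quad\text{on $D$, where }k=(Mv^+)_0,\label{eq.shift}\\
\Im\bigl((u^+)^*Mu\bigr)=\Im\bigl(u_0\,\overline{(Mu^+)_0}\bigr)
 \quad\text{at real points}.\label{eq.Im}
\end{gather}
The first holds because $(Mv^+)_a=(Mv)_{a-1}$ for $a\ge1$, and the second
because $\sum_{a,b\ge1}\bar u_ac_{a+b-1}u_b$ is real.

There is a real skew-symmetric matrix~$S$ of linear functions such that
$Q(v)=(v^+)^TSv$ whenever $v_0=0$. Indeed, the elementary skew-symmetric
matrices give the binomials $v_av_b-v_{a-1}v_{b+1}$, $1\le a\le b<d$, and
these span all quadratic monomials, as $v_0=v_d=0$. For a small $\delta>0$,
consider the Hermitian web
\[
H=M+i\delta S
\]
and its submatrix~$H'$ corresponding to~$M'$. We treat two cases in parallel.
\begin{itemize}
\item In the \emph{odd case}, $Y$ is the real surface $\det H'=0$, the
vector~$u$ is in $0\oplus\ker H'$, and $\omega=(Hu)_0$.
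\item In the \emph{even case}, $Y$ is the real surface $\det H=0$, the
vector~$u$ is in $\ker H$, and $\omega=u_0$.
\end{itemize}
A real point of~$D$ is called \emph{regular} if $M'$ (in the odd case) or~$M$
(in the even case) has corank~$1$ at it. We assume that all $p_i$ are regular.

\begin{lemma}\label{lem.omega}
\textup{(1)} Let $\delta\to0$, and let points of~$Y$ with unit vectors~$u$ be
such that $\omega\to0$. Then any limit point~$p$ is in~$D$, and
$|Q(p)|\le\mathrm{const}\cdot\limsup|\omega|/\delta$.

\textup{(2)} Near a regular point,
$\omega=\omega_0+i\delta\omega_1+O(\delta^2)$, where $\omega_0$, $\omega_1$
are real, $\omega_0$ is a local equation of~$D$ in the limit surface, and
$\omega_1|_D$ is $Q$ times a nonvanishing function.

\textup{(3)} For small~$\delta$, the web $H'$, respectively~$H$, has corank at
most~$1$ at all real points.
\end{lemma}

\begin{proof}
Multiply $Hu$ by $(u^+)^*$ and use~\eqref{eq.Im}. This gives
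\[
\delta\Re\bigl((u^+)^*Su\bigr)=
\begin{cases}
\Im(\bar u_1\omega)&\text{in the odd case},\\
-\Im\bigl(\overline{(Mu^+)_0}\,\omega\bigr)&\text{in the even case}.
\end{cases}
\]
In~(1), a limit of~$u$ satisfies $Mu=0$, $u_0=0$. It is therefore a complex
multiple of the real vector~$v$, and the estimate follows.

Near a regular point, $Y$ and~$u$ depend smoothly on~$\delta$, and changing
the sign of~$\delta$ conjugates~$u$. This gives the expansion in~(2), and on
$D$ we get $Q=v_1\omega_1$ or $Q=-k\omega_1$. If the coefficient $v_1$,
respectively~$k$, vanished, then by~\eqref{eq.shift} the vector~$v^+$ would be
a second kernel vector of~$M'$, respectively~$M$.

At a real point of corank at least~$2$, one can choose~$u$ with $\omega=0$.
By~(1), such points could only accumulate at the points~$p_i$, which are
regular. This proves~(3).
\end{proof}

\subsection{The local model}
Let $Q'$ be another real quadratic form, not vanishing at the points~$p_i$,
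and put
\[
h=\kappa Q(u)+\kappa^2\gamma Q'(u).
\]
The positive constants $\gamma$, $\kappa$, $\delta$ are chosen small, in this
order. We use the following elementary fact. If $a$, $a'$ are real and
$0<4|a'|<a^2$, then the function
\begin{equation}\label{eq.model}
w^2+a\Im w+a',\qquad w\in\C,
\end{equation}
has two purely imaginary zeros, two more zeros $\pm\sqrt{-a'}$ if $a'<0$, and
no others. All these zeros are nondegenerate.

\begin{lemma}\label{lem.cluster}
Let $f=\omega^2+\delta^{3/2}\varphi'\omega+\delta^2\varphi h$ near~$p_i$,
where $\varphi$, $\varphi'$ are smooth and $\varphi(p_i)$ is sufficiently
close, depending on~$\gamma$, to a given real number $\varphi_0\ne0$. Then, in
a fixed neighborhood of~$p_i$ in~$Y$, the function~$f$ has two zeros if
$\varphi_0Q'(p_i)>0$ and four zeros if $\varphi_0Q'(p_i)<0$, all
nondegenerate.
\end{lemma}

\begin{proof}
Any zero has $\omega=O(\delta)$. Since $p_i$ is a simple zero of~$Q$, we can
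use the coordinate $w=\omega_0/\delta+i\omega_1$. As $\delta\to0$, the
function $f/\delta^2$ tends, with its derivatives, to $w^2+(\varphi h)|_D$,
where the last term is a function of $\Im w$. The zeros of this limit are
$O(\kappa)$. Replace $w$ with $\kappa w$, divide by~$\kappa^2$, and let
$\kappa\to0$. The result is a small perturbation of~\eqref{eq.model}, with
$a\ne0$ independent of~$\gamma$ and $a'=\gamma\varphi_0Q'(p_i)$.
\end{proof}

We call the number of these zeros, $2$ or~$4$, the \emph{weight} of~$p_i$.
Observe that each even number $\rho$ with $2m\le\rho\le4\rmax$ satisfies
$2r\le\rho\le4r$ for some~$r$ allowed in Theorem~\ref{th.Hankel}(1).

\subsection{Odd degrees}
Note that $N_{2d-1}=4\rmax$.

\begin{proposition}\label{prop.odd}
Any pair of even integers $\sigma,\tau\ge0$ with
$2m\le\sigma+\tau\le4\rmax$ is realizable in degree $2d-1$.
\end{proposition}

\begin{proof}
Choose $r$ so that $2r\le\sigma+\tau\le4r$. In the affine chart $\tr M'=1$,
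let $\psi$ be a generic affine function close to~$\lambda$. Its values at the
points~$p_i$ are distinct and exceed its value at some point where $M'>0$, and
$\psi|_D$ is not critical at any~$p_i$. Put
\[
\ell=s-\psi,\qquad Q'=\pm(\psi-s')\sum v_a^2.
\]
Any position of~$s$ among the values $\psi(p_i)$ is compatible with
$\ell\oplus H'$ being definite. We apply Lemma~\ref{lem.double}(2) to
\[
f=\omega^2+\delta^2\ell h.
\]
By Lemma~\ref{lem.omega}(1), all zeros of~$f$ are close to the points~$p_i$,
so they are described by Lemma~\ref{lem.cluster}. They give inner nodes if
$\psi(p_i)<s$ and outer nodes if $\psi(p_i)>s$. The weight of~$p_i$ is
determined by the sign of $\ell Q'$. Hence we can give all points on one side
of~$s$ a common weight, $2$ or~$4$, and give weight~$2$ to any prescribed
number of points on the other side.

We can also split one point~$p_i$ into two inner and two outer nodes. To this
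end, take $s=\psi(p_i)+\kappa^2\gamma'$, where $|\gamma'|\ll\gamma$ and
$\gamma'Q'(p_i)<0$. Near~$p_i$, the zeros of $w^2+(\ell h)|_D$ are then
$O(\kappa^2)$. After the substitution $w\mapsto\kappa^2w$ and division
by~$\kappa^4$, this function tends to
\[
w^2+\gamma Q'(p_i)(c\Im w+\gamma'),\qquad c\ne0.
\]
This is~\eqref{eq.model} with $a'<0$. At its four zeros, $\ell$ has the sign
of $-w^2Q'(p_i)$, which is positive at two of them and negative at the other
two.

The two sides of~$s$ play symmetric roles, so assume that $\sigma\ge\tau$. If
$2\sigma+\tau<4r$, take $\tau/2$ outer points of weight~$2$. The other points
can have any even total weight between $2r-\tau$ and $4r-2\tau$, and this
range contains~$\sigma$. If $2\sigma+\tau\ge4r$ and $4\mid\tau$, take $\tau/4$
outer points of weight~$4$. The range is then from $2r-\tau/2$ to $4r-\tau$,
and again it contains~$\sigma$. In the remaining case, $\tau\equiv2\bmod4$ and
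$2\sigma+\tau\ge4r+2$. We split one point and apply the previous case to
$(\sigma-2,\tau-2)$ and the other $r-1$ points.
\end{proof}

\subsection{Even degrees}
Here $N_{2d}=4\rmax+\Pi$, where
\[
\Pi=3\binom d2+\binom{d+1}2=d(2d-1),\qquad4\rmax=\tfrac23(d-1)\Pi.
\]
The $\Pi$ extra nodes will be close to the plane~$\Lambda$.

\begin{proposition}\label{prop.even}
There is a pair $\pi\in\{(2,\bar d),(0,\bar d+2)\}$ with the following
property. Let $(\sigma_0,\tau_0)$ be one of the pairs
\begin{enumerate}
\item[(a)] $(0,\bar d)$ or $\pi$,
\item[(b)] $(\Pi-\bar d,\bar d)$ or $(\Pi-\bar d-2,\bar d+2)$,
\item[(c)] $(0,\Pi)$ or $(2,\Pi-2)$,
\end{enumerate}
and let $\sigma',\tau'\ge0$ be even integers, at least one of them divisible
by~$4$, with $2m\le\sigma'+\tau'\le4\rmax$. Then
$(\sigma_0+\sigma',\tau_0+\tau')$ is realizable in degree~$2d$.
\end{proposition}

\begin{proof}
Choose $r$ so that $\sigma'+\tau'=4r-2e$ with $0\le e\le r$.

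\emph{Step 1: the data in~$\Lambda$.}
In case~(a), we need a line $\lambda=\lambda'=0$ whose real intersections
with~$C$ are simple, lie off~$D$, and consist of $\sigma_0$ inner and $\tau_0$
outer points. For $(0,\bar d)$, use Theorem~\ref{th.Hankel}(3). Move this line
generically in~$\Lambda$ to a line through the spectrahedral region, which has
$d$ real intersections. After the first tangency, there are two new points on
the same component of~$C(\R)$. This defines~$\pi$.

In cases (b) and~(c), we need a linear form~$b$ whose zeros on~$C$ are real,
simple, and not in~$D$. These zeros, together with the points of
$D\cap\Lambda$ counted three times each, should comprise $\sigma_0$ inner and
$\tau_0$ outer points. In case~(b), this is Theorem~\ref{th.Hankel}(2),~(4).

In case~(c), we change~$c_0$. The points of $D\cap\Lambda$ are nonsingular
points of the boundary of the convex set $R'=\Lambda\cap\{M'\ge0\}$, so their
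convex hull is smaller than~$R'$. Choose a linear function~$\ell_0$ negative
at these points and positive at some interior point of~$R'$, and let $c_0$ be
a large multiple of~$\ell_0$. Then $M$ is still definite at some point
of~$\Lambda$, and the points of $D\cap\Lambda$ are regular and outer. A
generic line through the spectrahedral region meets~$C$ at $d$ real points,
two of them inner. A generic line meeting the interior of~$R'$ and missing
$R'\cap\{\ell_0\ge0\}$ meets the curve $\ell_0\det M'=0$ at $d$ simple real
points; if $c_0$ is large enough, it meets~$C$ at $d$ outer points. For~$b$,
take a small generic perturbation of $\lambda'v_0$, where $\lambda'=0$ is one
of these two lines.

\emph{Step 2: the points~$p_i$.}
Let $M_s$ be obtained from~$M$ by adding $s\lambda$ to~$c_0$. This changes
neither~$D$ nor the restriction to~$\Lambda$. At~$p_i$, one has $M'\ge0$ and
$v_1\ne0$, and by~\eqref{eq.shift} the form~$M_s$ is congruent to
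$\langle q_s\rangle\oplus M'$, where
\[
q_s(v)=(v^+)^TM_sv^+=q_0(v)+s\lambda v_1^2.
\]
Since $\lambda(p_i)>0$, there is a threshold~$s_i$ such that $p_i$ is inner
for $s>s_i$, outer for $s<s_i$, and regular for $s\ne s_i$. After a small
generic change of~$c_0$, we can assume that $s_1<\dots<s_r$. We replace~$M$
with~$M_s$ and take $Q'=\pm q_{s'}$.

Suppose that $4\mid\tau'$; the other case is symmetric. Choose~$Q'$ positive
exactly at $p_1,\dots,p_e$. In Step~3, these points will get weight~$2$ and
the others weight~$4$. The partial sums of the weights are then
$0,2,\dots,2e,2e+4,\dots,4r-2e$. Since $\sigma'\equiv2e\bmod4$, one of them
is~$\sigma'$, and we choose~$s$ accordingly.

\emph{Step 3: the perturbation.}
We apply Lemma~\ref{lem.double}(1) to
\[
f=\begin{cases}
(\lambda+i\vartheta\lambda')u_0^2+\delta^2h&\text{in case (a)},\\
\lambda u_0^2+i\delta^{3/2}u_0b(u)+\delta^2\exp(i\vartheta)h
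 &\text{in cases (b), (c)},
\end{cases}
\]
where the small constant $\vartheta>0$ is chosen after~$\gamma$ and
before~$\kappa$. By Lemma~\ref{lem.cluster} and Step~2, the zeros near the
points~$p_i$ give $\sigma'$ inner and $\tau'$ outer nodes. It remains to find
the other zeros.

In case~(a), each real point of the line $\lambda=\lambda'=0$ on~$C$ gives one
nondegenerate zero. Away from this line, the zeros satisfy
$|u_0|^2=O(\delta^2\kappa)$. Since the line misses $D(\R)$, they are close to
the points~$p_i$ by Lemma~\ref{lem.omega}(1).

In cases (b) and~(c), the same lemma shows that a limit of zeros, as
$\delta\to0$, either lies in~$C$ or is a point of~$D$ with
$\lambda Q^2=O(\kappa)$. Near $C\smallsetminus D$, the real part of $f/u_0^2$
tends to~$\lambda$, and its imaginary part divided by $\delta^{3/2}$ tends to
$b(v)/v_0$. Hence each zero of~$b$ gives one nondegenerate zero of~$f$, and
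there are no others.

Finally, consider a small fixed neighborhood of a point of $D\cap\Lambda$. Use
the coordinates $\lambda$ and $\xi=\Re u_0$, and write $u_0=\xi+i\delta q$.
The functions $q$, $b$, $h$ do not vanish there, and they are real up to
$O(\delta)$. A zero of~$f$ satisfies
\[
0=\Im(f\bar u_0^2)=\delta^{3/2}|u_0|^2\Re(b\bar u_0)
 +\delta^2\Im\bigl(\exp(i\vartheta)h\bar u_0^2\bigr).
\]
If $|\xi|/\delta\to\infty$, this forces
$\xi\sim-\delta^{1/2}h\sin\vartheta/b$, and then $\lambda=O(\delta)$. In the
coordinates $\xi_1=\xi/\delta^{1/2}$, $\lambda_1=\lambda/\delta$, the function
$f/\delta^2$ tends to
\[
\lambda_1\xi_1^2+ib\xi_1+\exp(i\vartheta)h,
\]
with $b$, $h$ constant. This limit has a single zero, which is nondegenerate.
If, on the other hand, $\xi_2=\xi/\delta$ is bounded, then $f/\delta^2$ tends
to
\[
\lambda(\xi_2+iq)^2+\exp(i\vartheta)h,
\]
with $q$, $h$ functions of~$\lambda$. A zero must satisfy
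$2\arg(\xi_2+iq)\equiv\vartheta\bmod\pi$, which gives two simple solutions for
$\xi_2/q$. For each of them, the remaining equation
$\lambda=\mathrm{const}\cdot h/q^2$ has a unique solution, which is simple,
since $h=O(\kappa)$ together with its derivative.

Thus each point of $D\cap\Lambda$ gives three nondegenerate zeros, inner or
outer according to the point itself. By Step~1, the zeros near~$\Lambda$
contribute $(\sigma_0,\tau_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
The conditions are necessary by~\cite{BKK}, and they are sufficient for $n=4$
by~\cite{DI}. We argue by induction on~$n$. Let $n\ge5$, $d=\lceil n/2\rceil$,
let $(\sigma,\tau)$ be admissible, and put $\rho=\sigma+\tau$. If $n$ is odd
and $\rho\ge2m$, Proposition~\ref{prop.odd} applies.

Let $n$ be even, so that $\tau\equiv\Pi\equiv\bar d\bmod2$. Assume first that
$\rho\ge4\rmax+\bar d+2$. Then $2m\le\rho-\Pi\le4\rmax$. Furthermore,
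$\sigma\ge\Pi-\bar d-2$ or $\tau\ge\Pi-2$. Indeed, otherwise
$\rho\le2\Pi-\bar d-8$, whereas $4\rmax\ge2\Pi$ for $d\ge4$, and for $d=3$ we
would have $23\le\rho\le21$. Accordingly, we use case (b) or~(c) of
Proposition~\ref{prop.even}. Subtract from $(\sigma,\tau)$ the first pair
listed in that case. If the difference has an entry~$-2$, or if both entries
are $2\bmod4$, subtract the second pair instead. The result $(\sigma',\tau')$
satisfies the hypotheses of the proposition.

If $d\le\rho\le4\rmax+\bar d$, we use case~(a). The pair $(0,\bar d)$ works
unless $\sigma\equiv\tau-\bar d\equiv2\bmod4$, and then $\pi$ works unless
$\rho=d$.

Thus, for either parity of~$n$, the pairs that are left have $\rho\le d$. For
$n\le11$, they are as follows:
\[
\begin{array}{ll}
n=5:&\text{none};\\
n=6:&(0,1);\\
n=7,9:&(0,0),\ (2,0),\ (0,2);\\
n=8:&(0,0),\ (2,0),\ (0,2),\ (2,2);\\
n=10:&(0,1),\ (2,1),\ (0,3),\ (2,3);\\
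n=11:&(0,2),\ (2,2),\ (0,4),\ (2,0),\ (4,0).
\end{array}
\]
All of them are given by Proposition~\ref{prop.few}. For $n=8$, $9$, $10$,
$11$, we start from the empty web, a plane, a quadric cone, and a cubic with
two real nodes (see \cite[Section~1]{ORSV}), respectively. For the last two
pairs, we start from a web of size~$7$ without real nodes.

Let $n\ge12$. Then $\sigma\le d\le2(n-7)$, $\tau\le d\le N_{n-8}$, and
$N_{n-8}\equiv N_n\bmod2$. If $(0,\tau)$ is admissible in degree $n-8$, we
apply the induction hypothesis and Proposition~\ref{prop.few} with $k=n-8$.
Otherwise, $\tau=0$ and $n\equiv3$, $4$, or $5\bmod8$. Then $\sigma\ge2$ and
$(0,0)$ is admissible in degree $n-4$, so we apply the same proposition with
$k=n-4$.
\qed

\end{document}
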